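\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,bm}

\newcommand{\vl}{\bm{\ell}}
\newcommand{\vk}{\bm{k}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vC}{\bm{C}}
\newcommand{\vR}{\bm{R}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Li}{{\rm Li}}

\begin{document}

\title{Color Exchange and Jet De-correlation in Weak Boson Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalous $HVV$ couplings produce dips in the azimuthal angle distribution of
the tagging jets in weak boson fusion. QCD corrections to this signal have so
far been calculated without color exchange between the two quark lines. We
derive the missing, non-factorizable corrections for an arbitrary $HVV$ vertex
at large rapidity separation $Y$ of the jets. We obtain the terms of order
$\alpha_s^2$ and $\alpha_s^3Y$ and, for the angle between the summed forward
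and backward momenta, the leading logarithms $\alpha_s^2(\alpha_sY)^n$ to all
orders. Color exchange starts to fill the CP even dip at order $\alpha_s^2$ and
the CP odd dips at order $\alpha_s^3Y$. For large summed momenta it raises every
dip to $(2\zeta_3/\pi)\alpha_s^3Y$ times the peak height, which is less than one
percent for typical LHC events.
\end{abstract}

\maketitle

{\it Introduction.}
Weak boson fusion (WBF), $qQ\to qQH$, gives the LHC experiments access to the
Lorentz structure of the $HVV$ vertices, $V=W,Z$. The standard model (SM)
interaction $HV_\mu V^\mu$ leaves the azimuthal angle $\phi$ between the two
tagging jets almost uniformly distributed. The CP even operator
$HV_{\mu\nu}V^{\mu\nu}$ produces a dip at $90^\circ$, the CP odd operator
$HV_{\mu\nu}\tilde V^{\mu\nu}$ produces dips at $0^\circ$ and $180^\circ$, and a
mixture of the two shifts the pattern~\cite{PRZ,HKZF}. The kinematics of the
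tagging jets is now a standard input to searches for these
operators~\cite{exp}.

The tagging jets are typically five units of rapidity apart. In QCD dijet
production, a separation $Y$ of this size gives corrections $(\alpha_sY)^n$
which de-correlate the jets~\cite{dijet}. Odagiri suggested that gluon radiation
also erases the dip in $Hjj$ production by gluon fusion~\cite{Odagiri}. For WBF,
Figy and Zeppenfeld showed that the dips survive at next-to-leading order (NLO),
and they traced this to the absence of color exchange~\cite{FZ}. Their
calculation has been extended to NNLO~\cite{ACMR} and to NLO multi-jet
merging~\cite{CFK}, with the same outcome. Both extensions use the factorized
approximation~\cite{HVW}, in which no gluon connects the two quark lines. At NLO
this approximation follows from color conservation. At higher orders it discards
just those graphs which can radiate across the whole interval between the jets.

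The discarded, non-factorizable corrections are known for the SM vertex. Liu,
Melnikov and Penin obtained the NNLO term in the eikonal
approximation~\cite{LMP}. Later work supplied analytic
expressions~\cite{DKT,Gates}, real emission at the same order~\cite{ABM}, the
first power correction~\cite{LMQ} and the running coupling term
$\beta_0\alpha_s^3$~\cite{BLM}. Color exchange has also been included in the
resummation of jet veto logarithms, though without logarithms of the
energy~\cite{SLL}. To our knowledge, neither anomalous couplings nor the terms
which grow with $Y$ have been treated. The latter have been regarded as absent
in WBF~\cite{XY}.

In this Letter we calculate both. We express the WBF amplitude as a convolution
of the Born amplitude with the $S$ matrix of high energy quark-quark scattering,
and we use this to sum the series $\alpha_s^2(\alpha_sY)^n$. Its first term
supplies the non-factorizable part which is missing from the NNLO result of
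Ref.~\cite{ACMR}, at leading power in the energy. Its second term is the leading
logarithm of the non-factorizable N$^3$LO correction and is new for the SM as
well. We evaluate these two terms and determine how far they fill the dips.

{\it The high energy calculation.}
We consider graphs with one weak boson, of mass $m$, attached to each incoming
quark line. For conserved quark currents the general vertex is~\cite{FZ}
\begin{equation}
T^{\mu\nu}=a_1g^{\mu\nu}+a_2\,[q_1\cdot q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu]
+a_3\,\varepsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}\;.
\label{eq:vertex}
\end{equation}
For an on-shell Higgs boson the $a_i$ depend only on the two virtualities. We
take them to be smooth and bounded, and they may be complex.

Let both jets be far in rapidity from the Higgs boson, at distances $Y_1$ and
$Y_2$, with $Y=Y_1+Y_2$. The weak bosons then carry small fractions $z_i$ of the
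quark momenta $p_i$. We work at leading power in the $z_i$, where the quark
currents reduce to $2p_i^\mu$ and $q_i=z_ip_i+q_{i\perp}$. The longitudinal
components cancel in $p_{1\mu}p_{2\nu}T^{\mu\nu}$, and the Born cross section
becomes
\begin{equation}
\frac{d\sigma^{LO}}{dy_H\,d^2\vq_1d^2\vq_2}=\sigma_0|B(\vq_1,\vq_2)|^2\;,\qquad
B(\vq_1,\vq_2)=\frac{a_1-a_2\,\vq_1\cdot\vq_2+a_3\,\vq_1\times\vq_2}
{(q_1^2+m^2)(q_2^2+m^2)}\;.
\label{eq:born}
\end{equation}
The constant $\sigma_0$ contains the quark couplings. From here on, bold symbols
are transverse vectors and $q_i=|\vq_i|$. We write
$\vq_1\times\vq_2=q_1q_2\sin\phi$ with $\phi=\phi_1-\phi_2$, and we orient the
transverse plane so that $a_3$ enters with the sign shown. The Higgs boson has
transverse momentum $\vp=\vq_1+\vq_2$.

When additional partons are present, we define $-\vq_1$ and $-\vq_2$ as the total
transverse momenta forward and backward of the Higgs boson, following
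Ref.~\cite{AAZ}. We call these the hemisphere momenta, and we return to the
individual jets below. The factorizable corrections are given by two deep
inelastic tensors contracted with $TT^*$~\cite{HVW}. As long as both hadronic
systems stay far from the Higgs boson, the terms $F_2\,p_i^\mu p_i^\nu$ dominate.
They multiply Eq.~(\ref{eq:born}) by a factor which does not depend on $\phi$.
In any case, the factorizable corrections are simply to be added to what
follows.

Gluons with rapidities between those of the quarks also carry small fractions of
$p_1$ and $p_2$. Each quark therefore moves on a straight path, at transverse
position $\bm x_i$, and the sum over the orderings of its gluon vertices is a
Wilson line $U(\bm x_i)$~\cite{eikonal}. The weak vertex is a unit matrix in color
space. Summing over its position among the gluon vertices leaves $U$ intact and
multiplies it by the integral of the weak field along the path. Neither $V$ nor
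$H$ couples to gluons. At fixed $\bm x_i$, the amplitude for producing $H$ and $n$
gluons is thus the Born amplitude times
$\langle n|U(\bm x_1)U(\bm x_2)|0\rangle$, and this last factor is the $S$ matrix
of high energy quark-quark scattering. In momentum space,
\begin{equation}
{\cal M}_n\propto\int d^2\vl\;
\bigl[\delta_{n0}\,\delta^2(\vl)+iA_n(\vl)\bigr]\,B(\vl)\;,\qquad
B(\vl)\equiv B(\vq_1-\vl,\vq_2+\vl)\;.
\label{eq:conv}
\end{equation}
Here $\vl$ is the transverse momentum which the QCD amplitude $A_n$ transfers
across the rapidity of the Higgs boson.

The color trace of a quark line vanishes for a single gluon vertex, and a
Wilson line does not radiate unless it scatters. Hence the non-factorizable
correction begins with the exchange of two virtual gluons, as in the
SM~\cite{LMP,ABM}. Gluons which carry a finite fraction of $p_1$ or $p_2$ are
not described by Eq.~(\ref{eq:conv}). Each of them costs a further power of
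$\alpha_s$ without a factor $Y$.

At leading logarithmic (LL) accuracy the $A_n$ are the multi-Regge amplitudes of
Ref.~\cite{BFKL}. Take ordered rapidities $y_0>y_1>\dots>y_{n+1}$, $t$-channel
momenta $\vl_1,\dots,\vl_{n+1}$ and gluon momenta $\vk_j=\vl_j-\vl_{j+1}$. Up to a
constant phase,
\begin{equation}
A_n=\frac{\alpha_s\,T_1^{b_1}T_2^{b_{n+1}}}{\pi\,\ell_{n+1}^2}
\prod_{j=1}^{n}2g_sf^{b_jc_jb_{j+1}}\,\bm\epsilon_j^*\cdot\vC(\vk_j,\vl_{j+1})
\prod_{j=1}^{n+1}e^{\omega(\ell_j)(y_{j-1}-y_j)}\;,
\label{eq:mrk}
\end{equation}
where
\begin{equation}
\vC(\vk,\vl)=\frac{\vk+\vl}{|\vk+\vl|^2}-\frac{\vk}{k^2}\;,\qquad
\omega(\ell)=-\frac{\ab}{2}\ln\frac{\ell^2}{\lambda^2}\;,\qquad
\ab=\frac{N_c\alpha_s}{\pi}\;.
\end{equation}
Each gluon is integrated with $dy\,d^2\vk/16\pi^3$ over $k>\lambda$, and the
cutoff $\lambda$ is sent to zero at the end.

In the square of Eq.~(\ref{eq:conv}), the amplitude and its conjugate carry
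different momenta $\vl$ and $\vl'$. The color average gives $cN_c^n$, with
$c=(N_c^2-1)/4N_c^2=2/9$. Each gluon then contributes $\ab\,dy\,d^2\vk/\pi$ times
\begin{equation}
\vC(\vk,\vl)\cdot\vC(\vk,\vl')=
\frac{\ell^2|\vl'+\vk|^2+\ell'^2|\vl+\vk|^2-k^2|\vl-\vl'|^2}
{2k^2\,|\vl+\vk|^2\,|\vl'+\vk|^2}\;.
\label{eq:rung}
\end{equation}
The last two factors in the denominator are $t$-channel propagators. The rest is
symmetric between the momenta above and below the rung. We may therefore sum
the ladder from each quark towards the Higgs boson, with the result
\begin{equation}
\sum_n\int\langle A_n(\vl)A_n^\dagger(\vl')\rangle
=\frac{c\,\alpha_s^2\,W(\vl,\vl')}{\pi^2\ell^2\ell'^2}\;,\qquad
W=F(\vl,\vl';Y_1)\,F(\vl,\vl';Y_2)\;.
\label{eq:W}
\end{equation}

A step in rapidity changes $F$ by one rung and by $\omega(\ell)+\omega(\ell')$.
The integral of $(\vk+\bm a)\cdot(\vk+\bm b)/(\pi|\vk+\bm a|^2|\vk+\bm b|^2)$ over
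a large disk of radius $K$ is $\ln(K^2/|\bm a-\bm b|^2)$. Hence the rung
(\ref{eq:rung}) integrates to $\ln[\ell^2\ell'^2/(\lambda^2|\vl-\vl'|^2)]$, and
$\lambda$ cancels:
\begin{eqnarray}
\frac{1}{\ab}\frac{\partial F(\vl,\vl')}{\partial Y}&=&
\int\frac{d^2\vk}{\pi}\,\vC(\vk,\vl)\cdot\vC(\vk,\vl')\,
\bigl[F(\vl+\vk,\vl'+\vk)-F(\vl,\vl')\bigr]\nonumber\\
&&+\;\frac12\ln\frac{\ell^2\ell'^2}{|\vl-\vl'|^4}\;F(\vl,\vl')\;,
\qquad\qquad F|_{Y=0}=1\;.
\label{eq:F}
\end{eqnarray}
This is the non-forward color singlet BFKL equation for a quark
source~\cite{MT}. Its iterations are single-valued polylogarithms, with only
logarithmic singularities~\cite{CGRV}.

The interference with the Born term requires the color averaged elastic
amplitude. Unitarity of the quark-quark $S$ matrix fixes its imaginary part:
$2\,\im\langle A_0(\bm r)\rangle$ is the integral of Eq.~(\ref{eq:W}) over $\vl$
at $\vl-\vl'=\bm r$. The real part of a color singlet amplitude is beyond LL
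accuracy~\cite{BFKL}. We add the two contributions and use the symmetry of $W$
under $\vl\leftrightarrow\vl'$ and under $(\vl,\vl')\to(-\vl,-\vl')$. This gives
our main result,
\begin{eqnarray}
\frac{d\sigma^{\rm nf}}{dy_H\,d^2\vq_1d^2\vq_2}&=&\sigma_0\,c\,\alpha_s^2\,X\;,
\nonumber\\
X&=&\frac12\int\frac{d^2\vl}{\pi\ell^2}\frac{d^2\vl'}{\pi\ell'^2}\,W(\vl,\vl')\;
\re\Bigl\{B(\vl)B^*(\vl')+B(-\vl)B^*(-\vl')\nonumber\\
&&\hspace{3.5cm}-\bigl[B(\vl-\vl')+B(\vl'-\vl)\bigr]B^*(0)\Bigr\}\;.
\label{eq:master}
\end{eqnarray}
It contains all terms $\alpha_s^2(\alpha_sY)^n$, with their full color
dependence, for any vertex (\ref{eq:vertex}). The real part of the braces
vanishes at $\vl=0$ and at $\vl'=0$, so $X$ is infrared finite at every order.
The braces also integrate to zero over $\vq_1-\vq_2$ at fixed $\vp$, because $\vl$
and $\vl'$ merely shift this variable. In the absence of cuts, color exchange thus
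leaves the Higgs spectrum unchanged and only redistributes the recoil.

{\it The first two orders.}
We write $X=X_0+\ab Y X_1+\dots$, corresponding to
\begin{equation}
W=1+\frac{\ab Y}{2}\ln\frac{\ell^2\ell'^2}{|\vl-\vl'|^4}+\dots\;.
\label{eq:W1}
\end{equation}
Let $t=\ln\ell^2$, let $B_0(t)$ be the average of $B(\vl)$ over the azimuth
$\theta$ of $\vl$, and put $w(t)=-dB_0/dt$. We define a generating function and
its moments $\mu_j$ by
\begin{equation}
G(s)=s\int\frac{d^2\vl}{\pi}\,\ell^{2s-2}B(\vl)=\int dt\,w(t)\,e^{st}
=\lambda^{2s}\sum_{j\ge0}\mu_j\frac{s^j}{j!}\;.
\label{eq:G}
\end{equation}
In particular, $\mu_0=B(0)$ is the Born amplitude.

Since Eq.~(\ref{eq:master}) converges, we may insert a factor
$(\ell^2\ell'^2)^\epsilon$, integrate its terms separately and let
$\epsilon\to0$. This regulator was used for the SM in Ref.~\cite{BLM}. The
interference term involves
\begin{equation}
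\int\frac{d^2\vl}{\pi}\,\bigl(\ell^2|\vl-\bm r|^2\bigr)^{\epsilon-1}
=r^{4\epsilon-2}h(\epsilon)\;,\qquad
h(\epsilon)=\frac{\Gamma(\epsilon)^2\,\Gamma(1-2\epsilon)}
{\Gamma(1-\epsilon)^2\,\Gamma(2\epsilon)}
=\frac{2}{\epsilon}+8\zeta_3\epsilon^2+O(\epsilon^4)\;.
\end{equation}
For $W=1$ the integral in Eq.~(\ref{eq:master}) is then
$|G(\epsilon)|^2/\epsilon^2-h(\epsilon)\,\re[G(2\epsilon)\mu_0^*]/2\epsilon$, and
its limit is
\begin{equation}
X_0=|\mu_1|^2-\re(\mu_2\mu_0^*)\;.
\label{eq:X0}
\end{equation}

For the logarithm in Eq.~(\ref{eq:W1}), $h$ is replaced by $h'/2$, and the
interference term becomes
$(1/2\epsilon^3-4\zeta_3)\,\re[G(2\epsilon)\mu_0^*]$. In the other term we expand
in azimuthal harmonics. With $d=|t-t'|$,
\begin{equation}
\frac12\ln\frac{\ell^2\ell'^2}{|\vl-\vl'|^4}
=-\frac d2+\sum_{n\ge1}\frac2n\,e^{-nd/2}\cos n(\theta-\theta')\;.
\label{eq:harm}
\end{equation}
The sum over $n\ge1$ needs no regulator. We call its contribution $E$. It is the
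two-dimensional Coulomb energy of the charge density $(B-B_0)/\pi\ell^2$, with
potential $-\ln|\vl-\vl'|^2$.

In the term $-d/2$ we substitute $B_0(t)=\int_t^\infty w$ and integrate. This
leaves $w(t)w^*(t')$ multiplied by
$-e^{\epsilon(t+t')}(e^{-\epsilon d}+\epsilon d)/2\epsilon^3$. The pole in the
interference term has the same form, with the kernel
$e^{\epsilon(t+t')}\cosh(\epsilon d)/2\epsilon^3$. The sum of the two kernels
tends to $d^3/12$, so that
\begin{equation}
X_1=E+\frac1{12}\int dt\,dt'\,w(t)w^*(t')\,|t-t'|^3-4\zeta_3|\mu_0|^2\;.
\label{eq:X1a}
\end{equation}

To treat other observables we must isolate real emission. By
Eqs.~(\ref{eq:conv}) and (\ref{eq:mrk}), a single forward gluon is emitted with
weight $\sigma_0c\,\alpha_s^2\,\ab\,|\vR|^2\,dy\,d^2\vk/\pi$, where
\begin{equation}
\vR(\vk;\vq_1,\vq_2)=\int\frac{d^2\vl}{\pi\ell^2}\;\vC(\vk,\vl)\,B(\vl)\;.
\label{eq:R}
\end{equation}
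This is a two-dimensional electrostatic field. Its harmonics with $n\ne0$
contribute $E$ to $\int|\vR|^2d^2\vk/\pi$. By Gauss's law its symmetric part is
$-(\vk/k^2)\int_{t>\ln k^2}dt\,w(t)(t-\ln k^2)$. With $\tau=t-\ln\lambda^2$, the
square of this part is integrated by means of
\begin{equation}
\int_0^{\min(\tau,\tau')}\!\!du\,(\tau-u)(\tau'-u)
=\frac{\tau\tau'(\tau+\tau')}{4}-\frac{\tau^3+\tau'^3}{12}
+\frac{|\tau-\tau'|^3}{12}\;.
\end{equation}
Equation~(\ref{eq:X1a}) then takes the form
\begin{equation}
X_1=\lim_{\lambda\to0}\left[\int_{k>\lambda}\frac{d^2\vk}{\pi}\,|\vR|^2
-\frac12\re(\mu_1\mu_2^*)+\frac16\re(\mu_0\mu_3^*)\right]-4\zeta_3|\mu_0|^2\;.
\label{eq:X1b}
\end{equation}
The terms which contain the $\mu_j$ are the virtual corrections, and they are the
same for every observable.

Suppose now that $-\vq_1$ and $-\vq_2$ are the momenta of the tagging jets
themselves, taken to be the most forward and the most backward jet. Then $X_0$
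is unchanged, because no gluon is emitted at this order. For $X_1$ one uses
Eq.~(\ref{eq:X1b}) with
\begin{equation}
\vR(\vk;\vq_1,\vq_2)\;\to\;\vR(\vk;\vq_1-\vk,\vq_2)\;.
\label{eq:jets}
\end{equation}

{\it Anomalous couplings and form factors.}
The dimension-5 operators give constant $a_2$ and $a_3$. The ansatz of
Ref.~\cite{FZ} multiplies them by $M^2/(q_i^2+M^2)$ for each weak boson. Partial
fractions reduce this case to constant couplings with propagator masses $m$ or
$M$. It is therefore enough to find $G(s)$ for the denominators
$D_1=|\vq_1-\vl|^2+m_1^2$ and $D_2=|\vq_2+\vl|^2+m_2^2$.

A Feynman parameter $x$ combines them into $|\vl-\bm v|^2+r_2$, where
\begin{equation}
\bm v=x\vq_1-(1-x)\vq_2\;,\quad r_1=v^2\;,\quad
r_2=xm_1^2+(1-x)m_2^2+x(1-x)p^2\;,\quad r=r_1+r_2\;.
\end{equation}
For a single power of this denominator, a second Feynman parameter gives the
generating function
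\begin{eqnarray}
I(r_1,r_2)&=&s\int_0^1dy\;y^{s-1}(1-y)^{-s}(r-yr_1)^{s-1}
=\frac{\pi s}{\sin\pi s}\;r^{s-1}\,{}_2F_1\Bigl(s,1-s;1;\frac{r_1}{r}\Bigr)
\nonumber\\
&=&\frac1r\left\{1+s\ln\frac{r^2}{r_2}
+s^2\Bigl[\frac12\ln^2r+\ln r\ln\frac{r}{r_2}-\Li_2\Bigl(\frac{r_1}{r}\Bigr)
+\frac{\pi^2}{6}\Bigr]+\dots\right\}.
\label{eq:I}
\end{eqnarray}
The CP even numerator obeys
$2(\vq_1-\vl)\cdot(\vq_2+\vl)=p^2+m_1^2+m_2^2-D_1-D_2$. The CP odd numerator equals
$\vp\times(\vl-\bm v)$. It is generated by a derivative with respect to $\bm v$,
and $\vp\times\bm v=-\vq_1\times\vq_2$. Altogether,
\begin{eqnarray}
G(s)&=&-\Bigl[a_1-\frac{a_2}{2}(p^2+m_1^2+m_2^2)\Bigr]
\int_0^1dx\,\frac{\partial I}{\partial r_2}
+\frac{a_2}{2}\bigl[I(q_1^2,m_1^2)+I(q_2^2,m_2^2)\bigr]\nonumber\\
&&-\;a_3\,\vq_1\times\vq_2\int_0^1dx\,\frac{\partial I}{\partial r_1}\;.
\label{eq:Gall}
\end{eqnarray}

Equations~(\ref{eq:X0}), (\ref{eq:I}) and (\ref{eq:Gall}) give the
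non-factorizable NNLO correction for the general vertex, including all
interference terms. For $a_2=a_3=0$ they reproduce the integral representations
of Refs.~\cite{LMP,BLM}. The SM correction factor cannot be carried over to
anomalous couplings, because the exchanged gluons change the momenta which enter
the vertex.

{\it Results:}
We first take constant, real anomalous couplings with $a_1=0$, and we write
$\Delta_i=q_i^2+m^2$.

At the CP even dip, $\vq_1\cdot\vq_2=0$, the Born amplitude vanishes and
$X_0=\mu_1^2$. Here $\mu_1=a_2(J-U_1-U_2)$, with
\begin{equation}
J=\int\frac{d^2\vl}{\pi D_1D_2}=\frac{4\,{\rm arsinh}(p/2m)}{p\sqrt{p^2+4m^2}}\;,
\qquad
U_{1,2}=\pm\int\frac{d^2\vl}{\pi\ell^2}\,\frac{\vl\cdot\vq_{1,2}}{D_1D_2}\;.
\end{equation}
The identities $\pm2\,\vl\cdot\vq_{1,2}=\ell^2+\Delta_{1,2}-D_{1,2}$ give two
relations for the $U_i$. For the first, insert them once into each term of
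$\ell^2=\sum_i(\vl\cdot\vq_i)^2/q_i^2$, divide by $\pi\ell^2D_1D_2$ and integrate.
The terms in which a $D_i$ cancels vanish by reflection symmetry, and the mean of
$\vl$ with weight $1/D_1D_2$ is $(\vq_1-\vq_2)/2$. For the second, eliminate the
constant term between the two identities and use Eq.~(\ref{eq:I}). One finds
\begin{equation}
\frac{\Delta_1U_1}{q_1^2}+\frac{\Delta_2U_2}{q_2^2}=J\;,\qquad
\Delta_2U_1-\Delta_1U_2=\frac{\Delta_2-\Delta_1}{2}\,J
+\ln\frac{\Delta_1}{\Delta_2}\;,
\end{equation}
and therefore
\begin{equation}
X_0(90^\circ)=a_2^2\,m^4\left[
\frac{\frac12p^2(p^2+2m^2)\,J-(q_1^2-q_2^2)\ln(\Delta_1/\Delta_2)}
{\Delta_1^2q_2^2+\Delta_2^2q_1^2}\right]^2 .
\label{eq:even}
\end{equation}
For $q_1=q_2=q$ the dip is raised to
$c\,\alpha_s^2\,[m^2J\,(1+m^2/q^2)]^2$ times the height of the LO peak. This ratio
vanishes for hard jets. For soft jets it grows like $(m/q)^4$, and it reaches
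order one near $q=m/4$.

At the CP odd dips, $\vq_1$ and $\vq_2$ are collinear and $B(\vl)$ is odd under
reflection in their common axis. All $\mu_j$ vanish, for any form factors. These
dips thus receive no non-factorizable NNLO correction. At the next order, for
hemisphere momenta, $X_1=E$ is the Coulomb energy of the density
$a_3\,\vp\times\vl/(\pi\ell^2D_1D_2)$. This density is neutral, so its energy is
invariant under M\"obius transformations.

To exploit this we read the vectors as complex numbers, with $\vp=p>0$, and set
\begin{equation}
\vl=\ell_0+\rho\,\frac{u-1}{u+1}\;,\qquad \ell_0=\frac{q_1^2-q_2^2}{2p}\;,\qquad
\rho^2=m^2+\frac{p^2}{4}\;,\qquad u=e^{t/2+i\theta}\;,
\end{equation}
where $t$ and $\theta$ now refer to $u$. The point $\vl=0$ is mapped to
$u_0=(\rho-\ell_0)/(\rho+\ell_0)=e^{t_0/2+i\theta_0}$. Direct substitution gives
\begin{equation}
\frac{d^2\vl}{\pi D_1D_2}=\frac{dt\,d\theta}{2\pi\,P(t)}\;,\qquad
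\im\frac1{\vl}=-\frac{2\rho}{m^2+\vq_1\cdot\vq_2}
\sum_{n\ge1}e^{-n|t-t_0|/2}\sin n(\theta-\theta_0)\;,
\end{equation}
with $P(t)=p^2+4m^2\cosh^2(t/2)$. The Coulomb potential has the harmonics shown
in Eq.~(\ref{eq:harm}). After the angular integrations, the $n$th harmonic
contributes $e^{-n\sigma}/2n$, where $\sigma=\max(t,t',t_0)-\min(t,t',t_0)$.
Summing over $n$ we obtain
\begin{equation}
X_1(0^\circ,180^\circ)=-\frac{a_3^2\,p^2(p^2+4m^2)}{2\,(m^2+\vq_1\cdot\vq_2)^2}
\int dt\,dt'\;\frac{\ln(1-e^{-\sigma})}{P(t)P(t')}\;,
\label{eq:odd}
\end{equation}
which is to be read as a limit at $\vq_1\cdot\vq_2=-m^2$.

The region $\sigma<\sigma'$ has area $3\sigma'^2$, so that
$-\frac12\int dt\,dt'\ln(1-e^{-\sigma})=3\zeta_3$. Since $P\ge p^2+4m^2$,
\begin{equation}
0<X_1(0^\circ,180^\circ)\le
\frac{3\zeta_3\,a_3^2\,p^2}{(p^2+4m^2)(m^2+\vq_1\cdot\vq_2)^2}\;.
\label{eq:bound}
\end{equation}
The upper bound is saturated for $m\to0$. The CP odd dips are therefore filled
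in proportion to the rapidity separation, with a strictly positive coefficient.
For $q_1=q_2=q$ the dip at $0^\circ$ rises to at most
$(2\zeta_3/\pi)\,\alpha_s^3Y(1+m^2/q^2)$ times the peak height. Some values are
listed in Table~\ref{tab:dips}.

\begin{table}[t]
\caption{\label{tab:dips}
Leading non-factorizable contribution at each dip, relative to the LO peak, for
hemisphere momenta $q_1=q_2=q$. The entries follow from Eqs.~(\ref{eq:even}) and
(\ref{eq:bound}) with $\alpha_s=0.118$ and $Y=5$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $q=m/2$ & $q=m$ & $q=2m$ & $q\gg m$\\ \hline
CP even, $90^\circ$, order $\alpha_s^2$ & 6.6\% & 0.72\% & 0.11\% & 0\\
CP odd, $0^\circ$, order $\alpha_s^3Y$ & $<3.2\%$ & $<1.3\%$ & $<0.79\%$ & 0.63\%
\end{tabular}
\end{ruledtabular}
\end{table}

Anomalous couplings favor hard jets~\cite{FZ}. For $q_1,q_2,p\gg m$ the whole
angular distribution can be found in closed form, for any CP mixture. In complex
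notation, $B(\vl)=\re[\kappa\,g(\vl)]$ with
\begin{equation}
\kappa=-\frac{a_2+ia_3}{\bar\vq_1\vq_2}\equiv|\kappa|e^{i\psi}\;,\qquad
g(\vl)=\frac{1}{(1-\bar\vl/\bar\vq_1)(1+\vl/\vq_2)}\;.
\end{equation}
The Born distribution is $|\kappa|^2\cos^2\psi$, where
$\psi=\phi+\arctan(a_3/a_2)$ modulo $\pi$.

Take $q_1\le q_2$ and put $\eta=-\vq_1/\vq_2$. We expand $g$ in geometric series
and average over $\theta$. Only the regions $\ell<q_1$ and $\ell>q_2$ contribute,
and the generating function of $g$ is
\begin{equation}
q_1^{2s}\sum_{j\ge0}\frac{s\,\eta^j}{j+s}
+q_2^{2s}\sum_{j\ge1}\frac{s\,\bar\eta^j}{j-s}
\;\equiv\;\lambda^{2s}\exp\Bigl[\gamma_1s+\gamma_2\frac{s^2}{2}
+\gamma_3\frac{s^3}{6}+\dots\Bigr]\;.
\end{equation}
The first cumulant is real, $\gamma_1=\ln(q_1^2q_2^2/p^2\lambda^2)$. The next two
vanish for $q_1\ll q_2$. For $q_1=q_2$, with $L=-\ln[4\cos^2(\phi/2)]$, they are
\begin{equation}
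\gamma_2=-L^2-4i\,\im\Li_2(\eta)\;,\qquad
\gamma_3=2L^3+12\,\re\Li_3(\eta)+12iL\,\im\Li_2(\eta)\;.
\end{equation}

For real emission we represent $\vC$ by the complex number
$1/(\vk+\vl)-1/\vk$, which preserves lengths. Partial fractions reduce
Eq.~(\ref{eq:R}) to the disk integral quoted above Eq.~(\ref{eq:F}), and
\begin{equation}
\vR=-\frac1{2\vk}\left[\frac{\kappa\,\vq_2}{\vq_2-\vk}\ln|\xi|^2
+\frac{\bar\kappa\,\vq_1}{\vq_1+\vk}\ln|1-\xi|^2\right],\qquad
\xi=\frac{\vq_2(\vq_1+\vk)}{\vk\,\vp}\;.
\label{eq:R0}
\end{equation}
It follows that
$2\vR\,d\vk=[\kappa\ln|\xi|^2/(\xi-1)+\bar\kappa\ln|1-\xi|^2/\xi]\,d\xi$, and the
cutoff becomes $\ln|\xi|^2<\gamma_1$. Averaging first over the phase of $\xi$, we
find
\begin{equation}
\int\frac{d^2\xi}{\pi}\,\frac{\ln^2|\xi|^2}{|\xi-1|^2}
=\frac{\gamma_1^3}{3}+4\zeta_3\;,\qquad
\int\frac{d^2\xi}{\pi}\,\frac{\ln|\xi|^2\,\ln|1-\xi|^2}{(\xi-1)\,\bar\xi}
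=\frac{\gamma_1^3}{3}-2\zeta_3\;.
\end{equation}
The real emission term in Eq.~(\ref{eq:X1b}) is thus
$|\kappa|^2[\frac13\gamma_1^3\cos^2\psi+2\zeta_3-\zeta_3\cos2\psi]$. The next two
terms sum to
$|\kappa|^2\cos\psi\;\re[e^{i\psi}(\frac16\gamma_3-\frac13\gamma_1^3)]$. The cutoff
cancels, and we are left with
\begin{eqnarray}
X_0&=&-|\kappa|^2\cos\psi\;\re(e^{i\psi}\gamma_2)\;,\nonumber\\
X_1&=&|\kappa|^2\Bigl[-3\zeta_3\cos2\psi
+\frac16\cos\psi\;\re(e^{i\psi}\gamma_3)\Bigr]\;.
\label{eq:hard}
\end{eqnarray}

At a zero of the Born distribution only the first term of $X_1$ remains. Through
order $\alpha_s^3Y$, therefore,
\begin{equation}
\frac{d\sigma^{\rm nf}({\rm dip})}{d\sigma^{LO}({\rm peak})}
=3\zeta_3\,c\,\alpha_s^2\,\ab Y=\frac{2\zeta_3}{\pi}\,\alpha_s^3\,Y\;.
\label{eq:universal}
\end{equation}
This ratio depends neither on the CP mixture nor on $q_1/q_2$. For a CP odd
coupling it agrees with the $m\to0$ limit of Eq.~(\ref{eq:odd}), which was
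evaluated by a different method. For $q_1\ll q_2$ the entire correction is a
dilution of the $\cos2\psi$ modulation by the factor
$1-(4\zeta_3/\pi)\alpha_s^3Y$.

The effect is somewhat larger when the angle is measured between the tagging
jets. Consider the CP odd dip at $0^\circ$ for two equally hard jets with
$q\gg m$, in units where $\vq_1=\vq_2=1$ and $a_3=1$. We apply the replacement
(\ref{eq:jets}) to Eq.~(\ref{eq:R0}), including $\kappa$ and $\vp$. With
$u=(\vk-1)^2$, $r=|u|$ and $\Lambda=\ln|1-u|^2$, this gives
$|\vR|^2=[\ln r^2+(1-r)\Lambda/r]^2/4k^2$.

Next we add the two values of $\vk$ which belong to each $u$, and we map $r>1$
onto $r<1$ by $u\to1/u$. The measure $d^2\vk/\pi k^2$ then becomes
$(1+r)^2\,dr\,d\theta/(2\pi|1-u|^2)$, where $\theta=\arg u$. With respect to the
Poisson weight $(1-r^2)/|1-u|^2$, the function $\Lambda$ has mean $2\ln(1-r^2)$
and variance $2\,\Li_2(r^2)$. Hence
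\begin{eqnarray}
X_1^{\rm jets}&=&\int_0^1dr\,\Bigl\{\frac{1+r}{1-r}\ln^2r
+2\,\frac{1+r}{r}\ln r\,\ln(1-r^2)
+\frac{1-r^2}{r^2}\Bigl[\ln^2(1-r^2)+\frac12\Li_2(r^2)\Bigr]\Bigr\}\nonumber\\
&=&(4\zeta_3-2)+\Bigl(\frac{\zeta_3}{2}+8-4\ln2-\frac{\pi^2}{2}\Bigr)
+\Bigl(\frac{\pi^2}{2}-6+8\ln2-8\ln^22\Bigr)\nonumber\\
&=&\frac92\zeta_3+4\ln2-8\ln^22\;\approx\;4.34\;,
\end{eqnarray}
in place of $3\zeta_3\approx3.61$. For the parameters of Table~\ref{tab:dips} this
is 0.76\% of the peak height.

Finally, the rapidity logarithm also matters for the SM vertex. For hemisphere
momenta $q_i\ll m$, and in units where $m=a_1=1$, we have $E=0$ and
$G(s)=\Gamma(1+s)\Gamma(2-s)$. The Fourier transform of $|t|^3/12$ is the finite
part of $1/\nu^4$, so the double integral in Eq.~(\ref{eq:X1a}) equals
\begin{equation}
\int\frac{d\nu}{2\pi}\,\frac{G(i\nu)G(-i\nu)}{\nu^4}
=\int\frac{d\nu}{2\pi}\,\frac{\pi^2}{\sinh^2\pi\nu}\Bigl(1+\frac1{\nu^2}\Bigr)
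=-1+2\zeta_3\;,
\end{equation}
with the contour passing above $\nu=0$. The first term is a total derivative, and
the second is a sum over the poles at $\nu=i,2i,\dots$. Thus
\begin{equation}
\frac{d\sigma^{\rm nf}}{d\sigma^{LO}}=\frac29\,\alpha_s^2
\Bigl[1-\frac{\pi^2}{3}-(1+2\zeta_3)\,\ab Y+\dots\Bigr]\;.
\end{equation}
The constant $1-\pi^2/3$ is the result of Ref.~\cite{LMP}. For $\alpha_s=0.118$
and $Y=5$, the new term increases its magnitude by 84\%.

{\it Conclusions:}
We have derived the non-factorizable QCD corrections to WBF for an arbitrary
$HVV$ vertex in the high energy limit. For the hemisphere momenta,
Eqs.~(\ref{eq:W}), (\ref{eq:F}) and (\ref{eq:master}) determine the leading
rapidity logarithms to all orders. For the tagging jets, Eqs.~(\ref{eq:X0}),
(\ref{eq:X1b}) and (\ref{eq:jets}) give the terms of order $\alpha_s^2$ and
$\alpha_s^3Y$.

Contrary to what the color structure of the Born graph suggests, radiation
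across the rapidity interval does de-correlate the two sides of a WBF event. It
first appears at order $\alpha_s^3Y$, where no NLO or NNLO calculation can see it.
For hard jets it fills the dips to less than one percent of the peak height at
$Y=5$. The conclusion of Ref.~\cite{FZ} therefore survives the first order at
which this mechanism operates. For soft jets, color exchange fills the CP even
dip appreciably already at NNLO.

These are parton level results. They omit power corrections, which change the
non-factorizable SM term by about 20\%~\cite{LMQ,BLM}, and terms of order
$\alpha_s^3$ without a factor $Y$, which need not be small at $Y\approx5$. The
numbers quoted refer to the stated orders and are not bounds on the resummed
series. A prediction with parton densities and experimental cuts will require a
numerical integration of the formulas given here.

\end{document}
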